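\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}

\newcommand{\ho}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Der}{\mathrm{D}^b}
\newcommand{\Dq}[1]{\mathrm{D}^b_{(#1)}}
\newcommand{\Num}{\mathrm{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
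\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}

\title{Stability conditions on quotient categories in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study stability conditions on the derived category of a smooth projective variety $X$ modulo the complexes supported in codimension greater than $c$. Meinhardt and Partsch treated the case $c=1$. For every $1\le c<\dim X$ we show that all stability conditions are geometric, that each connected component of their space determines a ray of cycle classes, and that this bounds the dimension of the component. Over the complex numbers we construct components of the maximal dimension for an open cone of rays containing all products of ample classes. In particular, stability conditions exist for every $c$, and they form uncountably many components when the Picard number is at least two.
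\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a long time the stability conditions of T.~Bridgeland \cite{Br} could be constructed only in small dimension or on special varieties. This changed with the work of C.~Li \cite{Li}, who proved that they exist on $\Der(X)$ for every smooth complex projective variety $X$. His theorem has been extended to projective schemes and families \cite{LLL}, and Y.~Cheng \cite{Ch} has shown that these stability conditions lie in a component whose dimension is the full rank of the numerical K-group.

Much less is known about the quotient $\Dq{c}(X)$ of $\Der(X)$ by the complexes supported in codimension greater than $c$. This is the natural category for a notion of stability which involves only $\ch_0,\ldots,\ch_c$. S.~Meinhardt and H.~Partsch \cite[Theorem 1.3]{MP} determined its space of stability conditions for $c=1<\dim X$. All of them come from slope stability, every component has complex dimension two, and the components correspond to the rays in a cone of curve classes. The birational results of \cite{MP} were extended to all $c$, for the abelian quotient categories, by Calabrese and Pirisi \cite{CP}. Concerning stability, the closest result we know for $c>1$ is the tilt stability of \cite{BMT,BMS}, which is the model for $c=2$. We know of no earlier construction for $3\le c<\dim X$.

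This article treats the whole range $1\le c<d=\dim X$. Let $\Num^j(X)$ be the group of cycles of codimension $j$ modulo numerical equivalence, and let $\rho_j$ be its rank. We write $\stab(\Dq{c}(X))$ for the space of locally-finite stability conditions whose central charge depends only on the numerical classes of $\ch_0,\ldots,\ch_c$. For $c=1$ this is the space studied in \cite{MP}, and the cone used there is the first of the cones
\[ C_c(X)=\big\{\gamma\in \Num^{d-c}(X)_\RR \;\big|\; \inf\{\gamma.W \mid W\subset X \text{ a subvariety of codimension } c\}>0\big\}. \]
Our first result applies to all stability conditions. No support property is assumed.

\begin{theorem}\label{thmA}
Let $X$ be an irreducible smooth projective variety of dimension $d$ over an algebraically closed field, and let $1\le c<d$.
\begin{enumerate}
\item For every $\sigma=(Z,\cP)\in\stab(\Dq{c}(X))$ the sheaves $\ho_W$, where $W\subset X$ runs through the subvarieties of codimension $c$, are stable of a common phase $\phi$.
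\item There is a unique $\gamma(\sigma)\in C_c(X)$ with $Z(\ho_W)=e^{i\pi\phi}\,\gamma(\sigma).W$ for all such $W$.
\item The ray $\RR_{>0}\gamma(\sigma)$ is constant on each connected component, and each component has complex dimension at most $1+\rho_0+\rho_1+\ldots+\rho_{c-1}$.
\end{enumerate}
\end{theorem}

The main result says that such components exist and that the bound is attained on every complex variety, for every $c$.

\begin{theorem}\label{thmB}
Let $X$ be an irreducible smooth complex projective variety of dimension $d$, and let $1\le c<d$. There is an open cone $U_c(X)\subset \Num^{d-c}(X)_\RR$, containing all products $\omega_1\cdots\omega_{d-c}$ of ample real divisor classes, with the following property. For every $\gamma\in U_c(X)$ there are an ample class $\omega$ and a stability condition $\sigma\in\stab(\Dq{c}(X))$ with $\gamma(\sigma)=\gamma$ and central charge
\[ Z(E)=-\int_X\gamma\, e^{-i\omega}\ch(E)\td(X). \]
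The connected component of $\sigma$ has dimension exactly $1+\rho_0+\rho_1+\ldots+\rho_{c-1}$.
\end{theorem}

For $c=1$ the dimension is two, in accordance with \cite{MP}. By the Hodge index theorem we have $\rho_c\ge\rho_1$, and $C_{d-1}(X)$ consists of nef classes. The two theorems therefore have the following consequences.

\begin{cor}
Over $\CC$ the space $\stab(\Dq{c}(X))$ is non-empty for all $1\le c<d$. It has uncountably many components of maximal dimension if $\rho_c\ge2$, in particular if $X$ has Picard number at least two.
\end{cor}

\begin{cor}
Over $\CC$ and for $c=d-1$, the set of all classes $\gamma(\sigma)$ has the ample cone as its interior and the nef cone as its closure.
\end{cor}

For comparison, varieties for which the space of stability conditions on $\Der(X)$ itself has infinitely many components were found only recently \cite{OY}.

For $c=1$ and $c=d-1$ every interior ray of $C_c(X)$ thus occurs. One might hope that this holds for all $c$, but it does not.

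\begin{prop}\label{hodge}
Let $d\ge3$ and $\sigma\in\stab(\Dq{2}(X))$. Then the quadratic form $D\mapsto\gamma(\sigma).D^2$ on $\Num^1(X)_\RR$ has exactly one positive eigenvalue. For $X=(\PP^1)^d$ with $d\ge 4$, a non-empty open subset of $C_2(X)$ contains no class $\gamma(\sigma)$.
\end{prop}

The proof in \cite{MP} rests on the fact that the quotient has homological dimension one, so other methods are needed here. Theorem \ref{thmA} is proved in Section 3, using the large endomorphism fields of the objects $\ho_W$. For Theorem \ref{thmB} we build, in Section 4, a family of stability conditions on $\Der(X)$ indexed by polynomials without zeros in a product of half-planes. Its starting point is Li's construction. We then follow a path in this family along which exactly the complexes of dimension less than $d-c$ lose their mass. Two technical proofs are placed in the appendices.

For $c\ge2$ our description is less complete than the one for $c=1$. We prove existence only over $\CC$, and we leave the following open.

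\medskip
\noindent\textbf{Question.} \emph{Exactly which rays of $C_c(X)$ occur for $c\ge2$? Can two components of maximal dimension have the same ray?}

\section{Slicings, masses and deformations}

We use the terminology of \cite{Br} and \cite[Section 2]{MP}. All functors are derived, and subvarieties are integral.

\subsection{The mass measure}
Let $\sigma=(Z,\cP)$ be a stability condition on a triangulated category $\cD$. Let $E$ have Harder--Narasimhan factors $A_j$ of phases $\phi_j$, the extreme ones being $\phi^\pm(E)$. For an interval $I$ we write $E^I$ for the part of the filtration with phases in $I$. The mass measure of $E$ is $\mu(E)=\sum_j|Z(A_j)|\,\delta_{\phi_j}$, and its total mass is $m(E)$. For $\theta\in\RR$ we put
\[ b_\theta(E)=\sum_{\theta<\phi_j\le\theta+1}|Z(A_j)|\sin\pi(\phi_j-\theta)=\Ima\big(e^{-i\pi\theta}Z(E^{(\theta,\theta+1]})\big). \]
All these functions are additive on direct sums. The statement on $m$ in the next lemma is due to Ikeda \cite{Ik}.

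\begin{lemma}\label{subadd}
If $E$ has a filtration with factors $B_1,\ldots,B_k$, then $b_\theta(E)\le\sum b_\theta(B_j)$ and $m(E)\le\sum m(B_j)$. For every smooth function $\chi$ with compact support there is a constant $C_\chi$, depending on nothing else, such that
\[ \Big|\sum_j\int\chi\,d\mu(B_j)-\int\chi\,d\mu(E)\Big|\le C_\chi\Big(\sum_j m(B_j)-m(E)\Big). \]
\end{lemma}
\begin{proof}
The function $\Ima(e^{-i\pi\theta}Z)$ is additive and non-negative on the heart $\cP((\theta,\theta+1])$. So the long exact cohomology sequence gives the first inequality. The second follows from $\int b_\theta\,d\theta=\frac2\pi m$.

Put $\psi(\phi)=\sum_{l\ge0}(-1)^l\chi(\phi-l)$ and $w=(\psi''+\pi^2\psi)/\pi$. Then $w$ is bounded, and integration by parts gives
\[ \int_{\phi-1}^{\phi}w(\theta)\sin\pi(\phi-\theta)\,d\theta=\psi(\phi)+\psi(\phi-1)=\chi(\phi). \]
Hence $\int\chi\,d\mu=\int w(\theta)b_\theta\,d\theta$. Now integrate $w$ against the non-negative function $\sum b_\theta(B_j)-b_\theta(E)$.
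\end{proof}

A consequence is the following weak form of the semicontinuity of Harder--Narasimhan filtrations.

\begin{lemma}\label{semicont}
Let $Y$ be a smooth projective variety with a stability condition on $\Der(Y)$, and let $\cG\in\Der(Y\times\PP^1)$ have fibres $G_t$. If $b_\theta(G_t)=b$ for infinitely many $t$, then $b\le b_\theta(G_s)$ for every $s\in\PP^1$.
\end{lemma}
\begin{proof}
Let $F_k$ be the direct image on $Y$ of $\cG\otimes\ho_{\PP^1}(k)$. There are triangles $F_{k-1}\to F_k\to G_s$, and triangles $F_0\to F_k\to G_{t_1}\oplus\ldots\oplus G_{t_k}$ for distinct $t_1,\ldots,t_k$. Thus $kb\le b_\theta(F_0)+b_\theta(F_0[1])+k\,b_\theta(G_s)$ for all $k$.
\end{proof}

The next proposition will produce stability conditions on the quotient. Results of the same kind, under different hypotheses, can be found in \cite{BPPW,HJR}. The proof is given in Appendix A. We write $\dist$ for Bridgeland's distance between slicings.

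\begin{prop}\label{limit}
Let $\cN\subset\cD$ be a thick subcategory and $\delta>0$. Let $\sigma_\tau=(Z_\tau,\cP_\tau)$, $0<\tau\le1$, be stability conditions on $\cD$ such that $\cP_\tau$ and all $Z_\tau(E)$ are continuous in $\tau$. Assume that for every object $E$
\begin{enumerate}
\item $Z_\tau(E)$ has a limit $Z_0(E)$ for $\tau\to0$, and the phases of $E$ are bounded uniformly in $\tau$,
\item $m_\tau(E)$ is a non-decreasing function of $\tau$,
\item $m_0(E)=\lim_{\tau\to0}m_\tau(E)$ is zero if $E\in\cN$ and at least $\delta$ otherwise.
\end{enumerate}
Then $\cD/\cN$ has a locally-finite stability condition with central charge $Z_0$ and mass function $m_0$.
\end{prop}

\subsection{Deformations}
For a homomorphism $U$ from the K-group to $\CC$, let $\|U\|_\sigma$ be the supremum of $|U(E)/Z(E)|$ over the semistable objects. Thus $|U(E)|\le\|U\|_\sigma\, m(E)$ for all $E$.

Fix a quotient $\Lambda$ of the K-group which is free of finite rank, and consider the locally-finite stability conditions whose central charge factors through $\Lambda$. On the component $\Sigma$ of $\sigma$, the central charge is a local homeomorphism to
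\begin{equation}\label{VSigma} V(\Sigma)=\{U\in\Hom(\Lambda,\CC)\mid \|U\|_\sigma<\infty\}, \end{equation}
see \cite{Br} and \cite[Section 2]{MP}. We say that $\sigma$ has the support property if $V(\Sigma)=\Hom(\Lambda,\CC)$. For such $\sigma$ we shall use three standard facts.
\begin{itemize}
\item[(D1)] If $\|W-Z\|_\sigma<\sin\pi\eta$ with $0<\eta<1/8$, then $\sigma$ deforms to a stability condition with central charge $W$ at distance less than $\eta$. Two stability conditions with equal central charge and distance less than one coincide \cite[Theorem 7.1, Lemma 6.4]{Br}.
\item[(D2)] Let $Q$ be a quadratic form on $\Lambda_\RR$ which is non-negative on semistable objects. A path of central charges starting at $Z$ lifts to a path starting at $\sigma$ if $Q$ is negative definite on all their kernels \cite[Proposition A.5]{BMS}.
\item[(D3)] A stable object remains stable near $\sigma$ \cite[Proposition 3.3]{BM}.
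\end{itemize}

\begin{lemma}\label{disc}
Let $\sigma$ have the support property and let $U\in\Hom(\Lambda,\CC)$.
\begin{enumerate}
\item If $\|U\|_\sigma<1$, then $Z+U$ is a central charge in the component of $\sigma$.
\item If there is a continuous family $\sigma_z$, $|z|<1$, with $\sigma_0=\sigma$ and central charges $Z_z=Z+zU$, then $\|U\|_\sigma\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) apply (D2) to the form $\kappa|Z(v)|^2-|U(v)|^2-\epsilon\|v\|^2$, where $\|U\|_\sigma^2<\kappa<1$ and $\epsilon>0$ is small.

For (2) suppose that $|Z(E_0)|<r|U(E_0)|$ for a semistable $E_0$ and some $r<1$. Let $T$ be the set of pairs $(z,v)$ such that $v$ is the class of a $\sigma_z$-semistable object and
\[ U(v)\ne0,\qquad |Z_z(v)|\le|Z(E_0)|,\qquad |z|+|Z_z(v)/U(v)|\le r. \]
It is non-empty. The support property holds uniformly for $|z|\le r$, so only finitely many $v$ occur.

The set $T$ is compact. Indeed, let $E_k$ be $\sigma_{z_k}$-semistable of class $v$, with $z_k\to z$. The $\sigma_z$-phases of $E_k$ lie in intervals whose lengths tend to zero. So the factors of $E_k$ have bounded mass, and their classes lie in a finite set. Hence $E_k$ is $\sigma_z$-semistable for large $k$.

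Choose $(z,v)\in T$ with $|Z_z(v)|$ minimal, and a $\sigma_z$-semistable $E$ of class $v$. The ratio $U/Z_z$ of $E$ is a convex combination of the ratios of its stable factors. So one of these factors again defines a point of $T$, and $E$ is stable by minimality. Now move $z$ slightly towards the zero of $z\mapsto Z_z(v)$. By (D3) we stay in $T$, and $|Z_z(v)|$ decreases. This is a contradiction.
\end{proof}

\section{The ray of a stability condition on $\Dq{c}(X)$}

In this section $X$ is defined over an algebraically closed field $k$, we have $1\le c<d$, and $\sigma=(Z,\cP)$ is a point of $\stab(\Dq{c}(X))$. Recall from \cite{MP} that $\Dq{c}(X)$ is the derived category of the abelian quotient $\Coh_{(c)}(X)$. It is also the direct limit of the categories $\Der(U)$, where $X\setminus U$ has codimension greater than $c$.

The letter $W$ always denotes a subvariety of codimension $c$. The $\ho_W$ are the simple objects of $\Coh_{(c)}(X)$, and $\End(\ho_W)=k(W)$. Morphisms to and from $\ho_W$ are computed over the local ring at the generic point of $W$. We call an object \emph{small} if its support has codimension at least $c$. A small object is a finite direct sum of objects each supported on a single $W$.

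\subsection{Stability of the simple objects}
The hypothesis $c<d$ makes $k(W)$ transcendental over $k$. This is used through the following observation.

\begin{lemma}\label{field}
If the $k$-algebra $\End(E)$ contains a field $K\ne k$ as a unital subalgebra, then $E$ is small.
\end{lemma}
\begin{proof}
Otherwise some $H^j(E)$ has a non-zero fibre $V$ at the generic point of a subvariety $Y$ of codimension less than $c$, and $K$ acts faithfully on $V$. Let $F$ be the pullback of $H^j(E)$ to the normalization $\tilde Y$, modulo torsion. An element of $K$ acts on $F$ outside a subset of codimension at least two in $\tilde Y$. So the coefficients of its characteristic polynomial on $V$ are regular on $\tilde Y$, hence constant. Thus $K$ is algebraic over $k$, a contradiction.
\end{proof}

\begin{lemma}
Every $\ho_W$ is stable.
\end{lemma}
\begin{proof}
Let $E$ be semistable and supported on $W$. Its top cohomology sheaf has a non-zero map to its bottom one. As $\Hom(E,E[j])=0$ for $j<0$, it follows that $E$ is a shifted sheaf (compare \cite{BO}).

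The field $k(W)$ acts on the Harder--Narasimhan factors of $\ho_W$, so they are small by Lemma \ref{field}. Hence the first factor has a summand $M[j]$ and the last has a summand $M'[j']$, where $M,M'$ are sheaves supported on $W$ with $\Hom(M[j],\ho_W)\ne0\ne\Hom(\ho_W,M'[j'])$. This forces $j\le0\le j'$. Since $\Hom(M,M')\ne0$, we get
\[ \phi^+(\ho_W)\le\phi(M)\le\phi(M')\le\phi^-(\ho_W). \]
So $\ho_W$ is semistable, say of phase $\phi$.

The field $k(W)$ also acts on the socle of $\ho_W$ in $\cP(\phi)$, which is therefore small. A stable summand of the socle is then a shift of an iterated extension of copies of $\ho_W$. Being stable of phase $\phi$, it is $\ho_W$ itself.
\end{proof}

The next lemma is an analogue of \cite[Proposition 2.9]{FLZ}. In our case the objects need not have proportional numerical classes.

\begin{lemma}\label{samephase}
The phase $\phi_W$ of $\ho_W$ does not depend on $W$.
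\end{lemma}
\begin{proof}
Given $W$ and $W'$, intersect $c-1$ general hypersurfaces of high degree containing both. By Bertini's theorem this gives a subvariety $Y\supset W\cup W'$ of codimension $c-1$. Let $\nu:\tilde Y\to Y$ be the normalization. Since $\dim Y\ge2$, there is an integral very ample divisor $D\subset\tilde Y$.

For some $l$ there is a divisor $D'\sim lD$ which is effective and contains a component of $\nu^{-1}(W)$. The ideal sheaves of $nD'$ and $nlD$ are isomorphic. In the quotient category, $\nu_*\ho_{nD'}$ has a direct summand which is an extension of at least $n$ copies of $\ho_W$, and $\nu_*\ho_{nlD}$ is an extension of $nl$ copies of $\nu_*\ho_D$. Lemma \ref{subadd} yields
\[ n\,b_\theta(\ho_W)\le b_\theta(\nu_*\ho_{nD'})\le b_\theta(\nu_*\ho_{\tilde Y})+b_\theta(\nu_*\ho_{\tilde Y}[1])+nl\,b_\theta(\nu_*\ho_D). \]
Hence $b_\theta(\ho_W)\le l\,b_\theta(\nu_*\ho_D)$ for all $\theta$. For a semistable object of phase $\phi$ we have $b_\theta>0$ exactly if $\phi-1<\theta<\phi$. Therefore $\phi_W=\phi_{\nu(D)}$, and likewise $\phi_{W'}=\phi_{\nu(D)}$.
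\end{proof}

This proves Theorem \ref{thmA}(1). As $Z(\ho_W)$ is linear in the numerical class of $W$, it also defines $\gamma=\gamma(\sigma)\in\Num^{d-c}(X)_\RR$, with $\gamma.W>0$ for all $W$. For the next two lemmas we rotate $\sigma$ so that $\phi_W=1$, and we put $\cA=\cP((0,1])$. The $\ho_W$ are simple objects of $\cA$.

\begin{lemma}\label{growth}
Let $H$ be very ample and $\eta>0$. For $n\gg0$ the sheaf $\ho_X(nH)$ has a Harder--Narasimhan factor with phase within $\eta$ of $1$, and $\ho_X(-nH)$ has one with phase within $\eta$ of $1-c$.
\end{lemma}
\begin{proof}
Let $Y_j$ be the intersection of the first $j$ of $c$ general members of $|H|$. The sequences $0\to\ho_{Y_j}((l-1)H)\to\ho_{Y_j}(lH)\to\ho_{Y_{j+1}}(lH)\to0$ give a filtration of $\ho_X(nH)$. It has $O(n^{c-1})$ factors $\ho_{Y_j}$ with $j<c$, and its other factors are small sheaves. So the integral of $b_\theta(\ho_X(nH))$ over $\RR\setminus(0,1)$ is $O(n^{c-1})$. Hence the Harder--Narasimhan factors with $|\phi-1|\ge\eta$ have total mass $O(n^{c-1})$. But $|Z(\ho_X(nH))|$ grows like $n^c$, because $\gamma.H^c>0$. For $\ho_X(-nH)$ the argument is the same, with the factors on $Y_j$ shifted by $[-j]$.
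\end{proof}

\begin{lemma}
The class $\gamma$ lies in $C_c(X)$.
\end{lemma}
\begin{proof}
Choose $0<\eta<1/2$ such that $\cQ=\cP((1-\eta,1+\eta))$ has finite length. Every non-zero object of $\Coh_{(c)}(X)$ has a quotient $\ho_W$. So objects of $\cP((0,\infty))$ have no cohomology in positive degrees. In particular, $H^0$ is right exact on them and vanishes on $\cP((1,\infty))$.

By Lemma \ref{growth} there is a line bundle $L$ for which $L^{(1-\eta,\infty)}\to L$ is non-zero. Then $H^0(L^{(1-\eta,\infty)})$ has positive rank. Hence $H^0(S)$ has positive rank for some simple object $S$ of $\cQ$. Being simple, $S$ lies in $\cP((1-\eta,1])$.

For every $W$ there is a non-zero map $S\to\ho_W$. It is surjective in $\cA$, and we denote the kernel by $K$. Both $K'=K^{(1-\eta,1]}$ and the non-zero quotient $S/K'$ lie in $\cP((1-\eta,1])$. As $S$ is simple, $K'=0$. So $Z(K)=Z(S)+\gamma.W$ lies in the closed sector of arguments $[0,\pi(1-\eta)]$, which does not contain $Z(S)$. Thus $\gamma.W$ is at least the distance from $Z(S)$ to this sector.
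\end{proof}

\subsection{The topology of the space of stability conditions}
It remains to prove Theorem \ref{thmA}(3). Let $\Sigma$ be a component, and let $V$ be the image of $V(\Sigma)$ under restriction to $\Hom(\Num^c(X),\CC)$. By Lemma \ref{samephase}, a non-empty open subset of $V$ consists of complex multiples of real vectors. So the real-analytic equation $\Rea u\wedge\Ima u=0$ holds on all of $V$.

If $\dim V\ge2$, then $V$ contains independent real vectors $u_1,u_2$, and $u_1+iu_2$ violates this equation. Hence $V=\CC\gamma(\sigma)$ for every $\sigma\in\Sigma$. Since all $\gamma(\sigma)$ are positive on subvarieties, they span the same ray. Finally, the kernel of $V(\Sigma)\to V$ has dimension at most $\rho_0+\ldots+\rho_{c-1}$. This completes the proof of Theorem \ref{thmA}.

\subsection{The case $c=2$}
\begin{proof}[Proof of Proposition \ref{hodge}]
Normalize $\phi_W=1$. We begin as in \cite[Lemma 10.1]{BrK3}. Let $E\in\cA$ be stable and different from all $\ho_W$. Then $\Hom(E,\ho_W[j])=0$ for $j<0$ and $\Hom(\ho_W,E[j])=0$ for $j\le0$. So the minimal free resolution of $E$ over the two-dimensional local ring of $W$ lies in degrees $-1$ and $0$. Consequently all objects of $\cA$ have cohomology in these degrees, with $H^{-1}$ torsionfree. Hence every sheaf has a subsheaf in $\cA$ whose quotient is torsionfree and lies in $\cA[-1]$. In particular, a line bundle lies in $\cA$ or in $\cA[-1]$.

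Let $H_1,\ldots,H_{\rho_1}$ be smooth very ample divisors forming a basis of $\Num^1(X)_\QQ$. For an integral combination $D$ of them, $\ho_{H_j}(D)$ arises from $\ho_{H_j}$ by $O(|D|)$ modifications along fixed subvarieties of codimension two. So its mass is $O(1+|D|)$. Suppose now that $\ho_X(D)\in\cA$ and $\ho_X(D')\in\cA[-1]$, where $D'=D\pm H_j$. Then $b_{1/2}(\ho_X(D'))=0$, and Lemma \ref{subadd} gives
\[ -\Rea Z(\ho_X(D))\le b_{1/2}(\ho_X(D))=O(1+|D|). \]
Hence $\gamma.D^2\le C(1+|D|)$ for a constant $C$.

We have $\gamma.H_1^2>0$. If the form had two positive eigenvalues, we could join $H_1$ to $-H_1$ by a path on which it is positive. Multiply this path by $n\gg0$ and approximate it by a lattice path. Along the latter, $\gamma.D^2$ is bounded below by a positive multiple of $n^2$, while $|D|=O(n)$. So $\ho_X(nH_1)$ and $\ho_X(-nH_1)$ lie in the same shift of $\cA$, contrary to Lemma \ref{growth}.

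For $X=(\PP^1)^d$, with fibre classes $F_j$, the cone $C_2(X)$ is given by $\gamma.F_jF_l>0$ for $j\ne l$. If $\gamma.F_1F_2$ and $\gamma.F_3F_4$ are close to one and the other numbers are small, there are two positive eigenvalues.
\end{proof}

\section{Construction of stability conditions on $\Dq{c}(X)$}

From now on the ground field is $\CC$. We say that a functor between categories with slicings \emph{moves phases by at most $\epsilon$} if it maps $\cP(\phi)$ into $\cP'([\phi-\epsilon,\phi+\epsilon])$ for all $\phi$. For an autoequivalence $\Phi$ this means $\dist(\cP,\Phi\cP)\le\epsilon$, and it then holds for $\Phi^{-1}$ as well \cite[Lemma 6.1]{Br}.

We need two results of Polishchuk on a locally-finite numerical stability condition $(Z,\cP)$ on a smooth projective variety $Y$.
\begin{itemize}
\item[(P1)] Let $\iota:Y'\to Y$ be a closed subscheme with $\ho_{Y'}\otimes\cP(\phi)\subset\cP([\phi,\infty))$ for all $\phi$. Then $Z\circ\iota_*$ and the categories $\iota_*^{-1}\cP(\phi)$ form a locally-finite stability condition on $\Der(Y')$, called the restriction \cite[Corollary 2.2.2]{Po}; see also \cite[Section 3]{LLL}.
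\item[(P2)] A connected algebraic group acting on $Y$ fixes $(Z,\cP)$ \cite[Theorem 3.5.1]{Po}. We use this only in the presence of the support property.
\end{itemize}
The next lemma is the way in which (P1) is used in \cite{Li}.

\begin{lemma}\label{tensor}
Let $L$ be an ample line bundle on a projective scheme $Y$, and suppose that $\otimes L$ moves phases by at most $\epsilon$. For a vector bundle $V$, the functor $\otimes V$ moves phases by at most $C\epsilon$. If $Y$ is smooth, then $Y'\subset Y$ satisfies the hypothesis of \textup{(P1)} whenever $C\epsilon\le1$. Here $C$ depends only on $Y$, $L$ and $V$, respectively $Y'$.
\end{lemma}
\begin{proof}
Resolve $V$ or $\ho_{Y'}$ by sums $F_j$ of powers of $L$, with $F_0=\ho_Y$ in the second case. The sheaf is a direct summand of the truncation $F_l\to\ldots\to F_0$ for $l>\dim Y$. This complex is an extension of the $F_j[j]$, which gives the lower bounds for the phases. The upper bound for $V$ follows by dualizing a resolution of $V^\vee$.
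\end{proof}

\subsection{Products of elliptic curves}
Let $J$ be an elliptic curve and $A=J^n$. Let $v_j$ be the class of a fibre $F_j$ of the $j$-th projection, and put $h=\sum v_j$ and $v_S=\prod_{j\in S}v_j$. These classes generate the ring
\[ \cR=\CC[v_1,\ldots,v_n]/(v_1^2,\ldots,v_n^2). \]
We regard its elements as multiaffine polynomials, but \emph{products are always taken in $\cR$}. For $P\in\cR$ put $Z^A_P(E)=-\int_AP\ch(E)$. Let $\stab(A)$ be the space of stability conditions with the support property for the lattice given by the numbers $\int_Av_S\ch(E)$.

Let $q:A\to(\PP^1)^n$ be the quotient by the sign changes, and let $q':A\to\PP^n$ be the quotient by signs and permutations. A stability condition $(Z,\cP)$ \emph{descends} along $q$ if $Z\circ q^*$ and the categories $(q^*)^{-1}\cP(\phi)$ form a stability condition, and similarly for $q'$. We quote the following results.

\begin{theorem}\label{known}
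Let $\sigma\in\stab(A)$.
\begin{enumerate}
\item The skyscraper sheaves are stable of a common phase, and $\sigma$ is determined by this phase and its central charge \textup{(\cite{FLZ,LMPSZ}; see \cite[Theorem 5.1]{Li})}.
\item If $E$ is semistable, then $\phi^+(E(-F_j))\le\phi(E)$ for every fibre $F_j$ \textup{\cite[Lemma 2.3]{Li}}.
\item The stability condition $\sigma$ descends along $q$ \textup{(\cite[Section 6.1]{Li}, \cite[Proposition 5.1]{LLL})}.
\item For rational $a>0$ there is a point of $\stab(A)$ with central charge $Z^A_{e^{-iah}}$, and it descends along $q'$ \textup{(\cite{Liu,LMPSZ}, \cite[Theorems 5.2 and 6.3]{Li})}.
\end{enumerate}
\end{theorem}

Part (3) needs no invariance hypothesis, because the sign changes fix $\sigma$ by (1). Part (2) is equivalent to $\phi^-(E(F_j))\ge\phi(E)$ for all semistable $E$. The object $E\otimes\ho_{F_j}$ is the cone of both $E(-F_j)\to E$ and $E\to E(F_j)$. Hence
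\begin{equation}\label{bayer} E\in\cP(\phi)\quad\Longrightarrow\quad E\otimes\ho_{F_j}\in\cP([\phi,\phi+1]). \end{equation}

Let $\Omega\subset\cR$ be the set of $P$ such that $Z^A_P$ is a central charge in $\stab(A)$. It is open and invariant under $\CC^*$. For $P\in\Omega$ with $P(0)=1$, let $\sigma^A_P$ be the stability condition in which points have phase one. By Theorem \ref{known}(1) it is unique and continuous in $P$. In particular, every disc in $\Omega$ lifts to $\stab(A)$.

Let $\HH$ be the open upper half-plane and $\overline\HH$ its closure in $\PP^1$. A polynomial is called \emph{stable} if it has no zero in $\HH^n$. We call $P\in\cR$ \emph{strictly stable} if, as a section of $\ho(1,\ldots,1)$, it has no zero in $\overline\HH{}^n$. The proof of the following auxiliary lemma imitates the substitution argument of Lieb and Sokal \cite{LS}.

\begin{lemma}\label{strict}
Strictly stable polynomials belong to $\Omega$.
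\end{lemma}
\begin{proof}
Strict stability is an open condition. So a strictly stable polynomial can be written as $e^{-i\epsilon h}P$, with $P$ strictly stable and $\epsilon>0$ rational. We show by induction on $j$ that
\[ e^{-i\epsilon h}\,P(v_1,\ldots,v_j,w_{j+1},\ldots,w_n)\in\Omega\qquad\text{for all }w_{j+1},\ldots,w_n\in\overline\HH. \]
The expression is defined up to a scalar. For $j=0$ this is Theorem \ref{known}(4).

For the inductive step we must show that $P_0+v_jP_1\in\Omega$, given that $P_0+wP_1\in\Omega$ for all $w\in\overline\HH$. As $\Omega$ is open, the latter holds for all $w$ outside some closed disc $|w-w_0|\le r$ contained in $-\HH$. Thus $P_1+z(P_0+w_0P_1)/r\in\Omega$ for $|z|<1$. Let $\sigma$ have central charge $Z^A_{P_1}$. By Lemma \ref{disc}(2), the values of $Z^A_{P_0}/Z^A_{P_1}$ on $\sigma$-semistable objects lie in the closed disc of radius $r$ about $-w_0$.

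The values of $Z^A_{v_jP_1}/Z^A_{P_1}$ are bounded by the support property, and they have non-negative imaginary part by (\ref{bayer}). So the values of $Z^A_{P_0+v_jP_1}/Z^A_{P_1}$ lie in a compact subset of $\HH$. This subset is contained in the disc $|u-it|<t$ for $t\gg0$. Now Lemma \ref{disc}(1) gives $(P_0+v_jP_1)/it\in\Omega$.
\end{proof}

It is convenient to use the dual polynomial $P^\vee(x)=x_1\cdots x_nP(1/x_1,\ldots,1/x_n)$. Then $P$ is stable if and only if $P^\vee$ has no zero in $(-\HH)^n$. With $\one=(1,\ldots,1)$ we have
\[ (v_jP)^\vee=\partial_jP^\vee,\qquad (e^{-iah}P)^\vee(x)=P^\vee(x-ia\one). \]

\begin{lemma}\label{flat}
Fix $T\in\cR$ with $T(0)=1$. Let $R=e^{-iah}P$, where either $P$ is stable with $P(0)=1$, or $P(v)=T(sv)$ with $0\le s\le1$. For $a\gg0$ we have $R\in\Omega$ and
\[ \|Z^A_{\beta R}\|_{\sigma^A_R}\le C_\beta/a\qquad\text{for all }\beta\in\cR\text{ with }\beta(0)=0. \]
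Tensoring with a fixed exterior product of line bundles moves the phases of $\sigma^A_R$ by at most $C/a$. The constants and the bound on $a$ do not depend on $P$.
\end{lemma}
\begin{proof}
Let $P$ be stable with $P(0)=1$. Each derivative $\partial_SP^\vee$ is a non-zero polynomial, and by Hurwitz's theorem it has no zero in $(-\HH)^n$. Hence $R$ is strictly stable. Let $j\notin S$, and let the other variables lie in the closed lower half-plane. Then $\partial_SR^\vee$ is affine in $x_j$, with a root of imaginary part at least $a$. It follows that $|v_SR|\le a^{-|S|}|R|$ on $\overline\HH{}^n$ for all $S$, and so $|\beta R|\le(C_\beta/a)|R|$.

For $P=T(sv)$, this estimate for $e^{-iah}$ gives $|R-e^{-iah}|\le(C/a)|e^{-iah}|$. So the same conclusions hold for large $a$.

In both cases $R+z\beta R$ is strictly stable for $|z|<a/C_\beta$. Lemmas \ref{strict} and \ref{disc}(2) give the bound on the norm. Tensoring with an exterior product replaces $R$ by some $(1+\beta)R$ and preserves the phase of points. So the last claim follows from (D1) and Theorem \ref{known}(1).
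\end{proof}

A \emph{basic sheaf} on $A$ is an exterior product of line bundles on a subvariety $J^S\times\{\mathrm{pt}\}$, where $S\subset\{1,\ldots,n\}$.

\begin{lemma}\label{basic}
Basic sheaves are stable for every $\sigma\in\stab(A)$. For every sheaf $F$ on $(\PP^1)^n$ there are finitely many basic sheaves $M_l$ of dimension at most $\dim F$ such that $b_\theta(q^*F)\le\sum_lb_\theta(M_l)$ for all $\sigma$ and $\theta$.
\end{lemma}
\begin{proof}
A basic sheaf is the image of a skyscraper sheaf under Fourier--Mukai transforms in some factors, followed by a twist. These autoequivalences act on $\stab(A)$, so Theorem \ref{known}(1) gives the first claim.

For the second we may assume that $F=\ho_Y\otimes L$, with $L$ a line bundle. Degenerate $Y$ successively under the $n$ factors of the torus $(\CC^*)^n$. By Theorem \ref{known}(3), (P2) and Lemma \ref{semicont}, this does not decrease $b_\theta(q^*F)$. So we may assume that $Y$ is defined by a monomial ideal. Then $F$ is filtered by line bundles on orbit closures contained in $Y$, and $q^*F$ is filtered by basic sheaves.
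\end{proof}

\subsection{Transfer to an arbitrary variety}
Put $p=d-c$, and fix ample real classes $\omega_1,\ldots,\omega_p$ on $X$. We have to control all cycle classes on $X$, not only products of divisors. For this we pass to a finite cover on which suitable vector bundles split.

\begin{lemma}\label{cover}
There are an integer $n\ge p+2$, a Gorenstein closed subscheme $\iota:X'\to A=J^n$, a finite flat surjection $g:X'\to X$, a group $G$ of permutations of the $v_j$, and a surjective graded ring homomorphism $r:\cR^G\to\Num^*(X)_\CC$ defined over $\RR$, with the following properties.
\begin{enumerate}
\item $\int_AP\ch(\iota_*F)=\int_Xr(P)\ch(g_*F)\td(X)$ for $P\in\cR^G$ and $F\in\Der(X')$.
\item $\omega_j=r(\ell_j)$ for invariant linear forms $\ell_j$ with positive coefficients.
\item There are very ample line bundles $L$ on $A$ and $H$ on $X$ with $\iota^*L\cong g^*H$, such that every section of $\iota^*L$ extends to $A$. The bundle $L$ is an exterior product of class $\lambda h$ for an integer $\lambda$, and $H$ has class $\lambda r(h)$.
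\item For every sheaf $F$ on $X$, the sheaf $\iota_*g^*F$ is the pullback of a sheaf on $(\PP^1)^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose vector bundles $V_\alpha$ whose Chern characters span $\Num^*(X)_\QQ$. Cut the fibre product of their flag bundles by general hypersurfaces of high degree, as in \cite{KV}. Containing a given curve imposes more than $d$ conditions on such a hypersurface, so each cut lowers the dimension of all fibres. We arrive at a smooth variety $X''$ with a finite flat surjection $f:X''\to X$, such that each $f^*V_\alpha$ is filtered by line bundles $L_{\alpha\beta}$.

After twisting all $V_\alpha$ by one sufficiently ample bundle, the $L_{\alpha\beta}$ are very ample. Now add to the list of the $V_\alpha$ finitely many line bundles with very ample pullback, such that the $\omega_j$ lie in the interior of the cone they generate. Then each $\omega_j$ is a combination of all the $c_1(V_\alpha)$ with positive coefficients.

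The $L_{\alpha\beta}$ embed $X''$ in a product $B$ of copies of a large $\PP^l$. Let $A\to B$ be the product of the maps $q':J^l\to\PP^l$, and put $X'=X''\times_BA$. This is a local complete intersection in $A$, it is finite and flat over $X$, and (4) holds.

The variables $v_j$ fall into blocks indexed by $(\alpha,\beta)$. Let $G$ be generated by the permutations within each block and the permutations of blocks with equal $\alpha$. The hyperplane classes $\zeta_{\alpha\beta}$ of $B$ pull back to twice the sums of the variables in the blocks. So $\cR^G$ is the ring of those classes on $B$ which are symmetric in the $\zeta_{\alpha\beta}$ for each $\alpha$. The restriction of such a class $P$ to $X''$ is a polynomial in the Chern classes of the $f^*V_\alpha$. Hence it equals $f^*r(P)$ for a unique $r(P)$. The map $r$ is surjective and satisfies (2).

Formula (1) follows by pushing $F$ to $X''$ and applying Grothendieck--Riemann--Roch to $A\to B$, to $X''\to B$ and to $f$. For (3) take a common high power of the pullback of $\ho_B(1,\ldots,1)$ and of $\bigotimes\det V_\alpha$.
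\end{proof}

We fix these data and put $\Psi=\iota_*g^*$. For $R\in\cR^G$ let
\[ Z^X_R(E)=-\int_Xr(R)\ch(E)\td(X). \]
Let $\stab(X)$ be the space of stability conditions on $\Der(X)$ with the support property for the full numerical K-group.

\begin{prop}\label{transfer}
For every sufficiently large rational $a$ there is a continuous map $P\mapsto\sigma_P$ from the set of stable $P\in\cR^G$ with $P(0)=1$ to $\stab(X)$ with the following properties. The central charge of $\sigma_P$ is $Z^X_R$, where $R=e^{-iah}P$. The functor $\Psi$ moves phases from $\sigma_P$ to $\sigma^A_R$ by at most $1/8$. For $\sigma_P$-semistable $E$ we have
\[ |Z^A_R(\Psi E)|\ge\tfrac12m(E)\qquad\text{and}\qquad m(E\otimes H^{-1})\le2m(E). \]
\end{prop}
\begin{proof}
Constants $C$ depend only on the data of Lemma \ref{cover}. Let $\PP^N$ be the projective space whose space of linear forms is $H^0(A,L)\oplus H^0(X,H)$. It contains $A$ and $X$ in complementary linear subspaces. Put $T=\td(\PP^N)^{-1}|_A$, which is a polynomial in $h$.

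We consider the invariant polynomials $R$ as in Lemma \ref{flat} for this $T$. By Lemma \ref{tensor}, each $\sigma^A_R$ restricts to a stability condition $\sigma'_R$ on $X'$. Its central charge is $Z^X_R\circ g_*$. We call a locally-finite stability condition on $\Der(X)$ with central charge $Z^X_R$ \emph{$\epsilon$-adapted} if $\otimes H$ and $g^*$ move phases by at most $\epsilon$, where $X'$ carries $\sigma'_R$.

\smallskip
\textit{Step 1: For $R=e^{-iah}T$ there is a $C/a$-adapted stability condition.}
Apply Theorem \ref{known}(4) and Lemma \ref{flat} to $J^N$. We get a stability condition on $\PP^N$ with central charge $-\int e^{-ia\zeta/\lambda}\ch$, where $\zeta$ is the hyperplane class. Tensoring with $\ho(\pm1)$ moves its phases by at most $C/a$ and at most doubles masses. By Lemma \ref{tensor} it restricts to $A$ and to $X$, with central charges $Z^A_R$ and $Z^X_R$.

The sheaf $\bigotimes_{j\in S}\ho_{F_j}$ has Chern character $v_S$ and lies in the thick subcategory generated by the powers of $L$. By Lemma \ref{subadd}, $|Z^A_{v_SR}|$ is therefore bounded by a multiple of the mass for the restriction to $A$. As $R$ is a unit, this restriction lies in $\stab(A)$. Points have phase one, so it equals $\sigma^A_R$.

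The sections $t_0\,\iota^*s$ and $t_1\,g^*s'$, for $s\in H^0(A,L)$ and $s'\in H^0(X,H)$, define finite morphisms $u_t:X'\to\PP^N$ depending on $t=[t_0:t_1]\in\PP^1$. We have $u_{[1:0]}=\iota$ and $u_{[0:1]}=g$. For $t_0\ne0$ the map $u_t$ differs from $\iota$ by an automorphism of $\PP^N$, because the sections $g^*s'$ extend to $A$. So (P2) and Lemma \ref{semicont} give $b_\theta(F)\le b_\theta(g_*F)$ for all $F\in\Der(X')$ and all $\theta$. (A similar degeneration is used in \cite{Xu}.)

Hence the phases of $g^*E$ lie between the extreme phases of $g_*g^*E=E\otimes g_*\ho_{X'}$. The claim now follows from Lemma \ref{tensor}.

\smallskip
\textit{Step 2: A $1/8$-adapted $\sigma=(Z,\cP)$ lies in $\stab(X)$ and is $C/a$-adapted.}
Let $E$ be semistable of phase $\phi$. Write $Z(\beta E)$ for the value of $Z$ on the class $\beta\ch(E)$, and put $\kappa=\ch(g_*\ho_{X'})/\deg g$. Then $Z^A_R(\Psi E)=\deg g\cdot Z(\kappa E)$, and $m(\Psi E)\le2|Z^A_R(\Psi E)|$ by hypothesis. Lift a class $\beta\in\Num^{\ge1}(X)_\CC$ to $\cR^G$. Lemmas \ref{flat} and \ref{cover}(1) give
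\[ |Z(\beta\kappa E)|\le(C_\beta/a)\,|Z(\kappa E)|. \]
For $\beta=\kappa^{-1}-1$ this shows that $Z(E)/Z(\kappa E)$ is within $C/a$ of $1$. Thus $|Z^A_R(\Psi E)|\ge\frac12|Z(E)|$. Replacing $\beta$ by $\beta\kappa^{-1}$, we obtain
\begin{equation}\label{support} |Z(\beta E)|\le(C/a)\,\|\beta\|\,|Z(E)|\qquad\text{for all }\beta\in\Num^{\ge1}(X)_\CC. \end{equation}
Since $r(R)\td(X)$ is a unit, this is the support property. By (\ref{support}) and (D1), there is a stability condition at distance at most $C/a$ from $\sigma$ with the central charge of $\sigma\otimes H$, and it coincides with $\sigma\otimes H$. So $\otimes H$ moves phases by at most $C/a$. With (\ref{support}) we also get $m(E\otimes H^{-1})\le2m(E)$.

The right adjoint of $g_*$ is $g^*$ followed by tensoring with a line bundle. By Lemma \ref{tensor} it moves phases by at most $1/4$. The two adjunctions then show that $g_*$ moves phases by at most $1/4$.

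Let $F$ be the first Harder--Narasimhan factor of $g^*E$, of phase $\psi$, and let $F'$ be the cone of $F\to g^*E$. In the triangle
\[ g_*F'[-1]\longrightarrow g_*F\longrightarrow E\otimes g_*\ho_{X'} \]
the first term has phases less than $\phi$, and the last has phases at most $\phi+C/a$ by Lemma \ref{tensor}. So the phases of $g_*F$ lie in $[\psi-1/4,\phi+C/a]$, an interval of length less than $1/2$. As $Z(g_*F)$ has argument $\pi\psi$, we conclude that $\psi\le\phi+C/a$. The last factor of $g^*E$ is treated dually.

\smallskip
\textit{Step 3: Continuation.}
Choose $a$ so large that the bounds in Steps 1 and 2 are less than $1/16$. Given $P$, join $e^{-iah}T$ to $e^{-iah}$ through the polynomials $e^{-iah}T(sv)$, and continue to $e^{-iah}P$ through the polynomials $e^{-iah}P(sv)$. Lemma \ref{flat} applies along this path.

Starting from Step 1, we lift the path to $\stab(X)$. By (\ref{support}) and (D1), a $1/16$-adapted lift extends over a step of uniform length. It stays $1/8$-adapted during this step, because $\sigma'_R$ is continuous in $R$. By Step 2 it is then $1/16$-adapted again. So the whole path lifts, and we let $\sigma_P$ be its endpoint. The paths depend continuously on $P$, and the central charge map is a local homeomorphism. Hence $\sigma_P$ is continuous in $P$.
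\end{proof}

\subsection{Passing to the quotient}
We now need stable polynomials which vanish to order $p$ at the origin and dominate all monomials of higher degree. They are provided by the following proposition, which is proved in Appendix B.

\begin{prop}\label{poly}
Let $1\le p\le n-2$, and let $\ell_1,\ldots,\ell_p$ be linear forms with positive coefficients. Let $\Gamma\in\cR$ be real, homogeneous of degree $p$ and sufficiently close to $\ell_1\cdots\ell_p$. Then $\Gamma$ has positive coefficients and $P=e^{-ih}\Gamma$ is stable. If $Q\in\cR$ has only terms of degree greater than $p$, then $Q/P$ is bounded on $\HH^n$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take an invariant $\Gamma$ as in Proposition \ref{poly}, for the forms $\ell_j$ of Lemma \ref{cover}. Since $r$ is surjective, the classes $\gamma=r(\Gamma)$ fill a neighbourhood of $\omega_1\cdots\omega_p$. It suffices to prove the assertion for these $\gamma$, because central charges can be rescaled.

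Fix $a$ as in Proposition \ref{transfer}. Put $P=e^{-ih}\Gamma$ and $P_\tau(v)=P(v+i\tau\one)$ for $0<\tau\le1$. The polynomial $P_\tau$ is invariant and stable, and $P_\tau(0)\ne0$. For $|S|\le p$, the coefficient of $v_S$ in $P_\tau$, and also in $R_\tau=e^{-iah}P_\tau$, is
\begin{equation}\label{coeff} (i\tau)^{p-|S|}\big(c_S+O(\tau)\big),\qquad\text{where } c_S=(\partial_S\Gamma)(\one)>0. \end{equation}
Choose a continuous logarithm of $P_\tau(0)$ whose imaginary part tends to $p\pi/2$. Apply Proposition \ref{transfer} to $P_\tau/P_\tau(0)$, and rotate and rescale by this logarithm. We obtain paths $\sigma_\tau$ in $\stab(X)$ and $\sigma^A_\tau$ in $\stab(A)$, with central charges $Z_\tau=Z^X_{R_\tau}$ and $Z^A_{R_\tau}$. For $\tau\to0$ the first converges to
\[ Z_0(E)=-\int_X\gamma\,e^{-i\omega}\ch(E)\td(X),\qquad\omega=(a+1)r(h). \]
We check the hypotheses of Proposition \ref{limit} for the category $\cN$ of complexes supported in dimension less than $p$.

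\smallskip
\textit{Step 1: The masses are monotone.}
For $v\in\HH^n\cup\{0\}$ the polynomial $t\mapsto P(v+t\one)$ has no root in $\HH$. So $|P_{\tau'}(v)|\le|P_\tau(v)|$ for $\tau'\le\tau$. Hence $P_\tau+zP_{\tau'}$ is stable with non-zero constant term for $|z|<1$. Proposition \ref{transfer} and Lemma \ref{disc}(2) give $\|Z_{\tau'}\|_{\sigma_\tau}\le1$.

The $\sigma_\tau$-stable factors of an object $E$ remain stable for $\tau'$ near $\tau$. So $m_{\tau'}(E)\le m_\tau(E)$ for $\tau'$ slightly less than $\tau$, by Lemma \ref{subadd}. As $m_\tau(E)$ is continuous, it is non-decreasing.

\smallskip
\textit{Step 2: Comparison with $A$.}
Let $I=(\theta,\theta+\frac12]$. The $\sigma_\tau$-factors of $E$ with phase in $I$ are mapped by $\Psi$ to objects with phases in $[\theta-\frac18,\theta+\frac58]$. So $b_{\theta-1/4}(\Psi E^I)\ge\frac12\sin(\frac\pi8)\,m_\tau(E^I)$. The object $E^I$ is an extension of $E^{(-\infty,\theta]}[-1]$, $E$ and $E^{(\theta+1/2,\infty)}[1]$, and $b_{\theta-1/4}\circ\Psi$ vanishes on the first and the last of these. Hence, with an absolute constant $C$,
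\begin{equation}\label{window} m_\tau\big(E^{(\theta,\theta+1/2]}\big)\le C\,b_{\theta-1/4}(\Psi E). \end{equation}

By (\ref{bayer}) and Lemma \ref{basic}, restricting a basic sheaf from $J^S$ to $J^{S\setminus\{j\}}$ raises its phase by a number in $[0,1]$. The phase of points tends to $1+p/2$. So basic sheaves have bounded phases. By Lemmas \ref{cover}(4) and \ref{basic} and by (\ref{window}), the phases of every $E\in\Der(X)$ are bounded uniformly in $\tau$.

By (\ref{coeff}), a basic sheaf on $J^S$ with $|S|\le p$ has central charge $-(i\tau)^{p-|S|}(c_S+O(\tau))$. Induction on $|S|$ now shows that its phase tends to $1+(p-|S|)/2$. Thus its mass tends to zero if $|S|<p$, and its phase tends to $1$ if $|S|=p$.

Apply Lemma \ref{basic} and (\ref{window}), with $\theta\in\frac34+\frac12\ZZ$, to a sheaf $F$ on $X$. We obtain:
\begin{itemize}
\item[(a)] If $\dim F<p$, then $m_0(F)=0$. Hence $m_0$ vanishes on $\cN$.
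\item[(b)] If $\dim F=p$, then the total mass of the factors of $F$ with phase outside $(\frac34,\frac54]$ tends to zero.
\end{itemize}

\smallskip
\textit{Step 3: The mass gap.}
Let $W\subset X$ be a subvariety of dimension $p$. By Lemma \ref{cover}(1) we have $\deg g\cdot\gamma.W=\Gamma.[g^{-1}W]$. The numbers $v_S.[g^{-1}W]$ for $|S|=p$ are non-negative integers, and not all of them vanish. As $\Gamma$ has positive coefficients, $\gamma.W\ge\delta_0$ for some $\delta_0>0$ independent of $W$.

Let $E$ have support of dimension exactly $p$. By (a), we may shift and truncate $E$ without changing $m_0(E)$, so that its top cohomology sheaf is $F=H^0(E)$ and has dimension $p$. Then $F$ is an extension of $E$ and of the objects $H^{-j}(E)[j+1]$ for $j\ge1$. On the latter, $b_{1/2}$ tends to zero by (a) and (b). So
\[ m_0(E)\ge\lim_{\tau\to0}b_{1/2}(F)=-\Rea Z_0(F)\ge\delta_0. \]

Finally, let $E\notin\cN$ be arbitrary. For $D\in|H|$, Proposition \ref{transfer} and Lemma \ref{subadd} give $m_0(E\otimes\ho_D)\le3m_0(E)$. At most $d$ general such divisors cut the support of $E$ down to dimension exactly $p$. Hence $m_0(E)\ge3^{-d}\delta_0$.

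Proposition \ref{limit} now gives $\sigma\in\stab(\Dq{c}(X))$ with central charge $Z_0$ and mass function $m_0$. Since $Z_0(\ho_W)=-\gamma.W$, we have $\gamma(\sigma)=\gamma$.

\smallskip
\textit{Step 4: The dimension of the component.}
Let $Q\in\cR^G$ have only terms of degree greater than $p$, and put $Q_\tau(v)=Q(v+i\tau\one)$. By Proposition \ref{poly} there is a constant $C_Q$, independent of $\tau$, such that $P_\tau+zQ_\tau$ is stable with non-zero constant term for $|z|<1/C_Q$. Proposition \ref{transfer} and Lemma \ref{disc}(2) give
\[ |Z^X_{e^{-iah}Q_\tau}(E)|\le C_Q\,m_\tau(E)\qquad\text{for all }E. \]
In the limit, $\|Z^X_{e^{-iah}Q}\|_\sigma\le C_Q$. As $Q$ varies, these functionals run through all $E\mapsto\int_X\alpha\ch(E)$ with $\alpha\in\Num^{>p}(X)_\CC$. They form a space of dimension $\rho_0+\ldots+\rho_{c-1}$ which does not contain $Z_0$. By (\ref{VSigma}), the component of $\sigma$ has dimension at least $1+\rho_0+\ldots+\rho_{c-1}$. Equality holds by Theorem \ref{thmA}.
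\end{proof}

\appendix

\section{Limits of stability conditions}

This appendix contains the proof of Proposition \ref{limit}.

Put $\eta_\tau(E)=m_\tau(E)-m_0(E)$. Group the $\sigma_\tau$-factors of $E$ into consecutive pieces $B_1,\ldots,B_k$. Then $\sum m_\tau(B_j)=m_\tau(E)$ and $\sum m_0(B_j)\ge m_0(E)$. Monotonicity and Lemma \ref{subadd} give, for all $t\le\tau$,
\begin{equation}\label{defect} \sum_j\eta_t(B_j)\le\eta_\tau(E),\qquad \Big|\sum_j\int\chi\,d\mu_t(B_j)-\int\chi\,d\mu_t(E)\Big|\le C_\chi\,\eta_\tau(E). \end{equation}
Here $\chi$ is constant, or smooth with compact support.

\smallskip
\textit{Step 1: Heavy factors.}
Call a Harder--Narasimhan factor \emph{heavy} if it is not in $\cN$. A heavy factor has mass at least $\delta$. By (\ref{defect}), the other factors of $E$ have total mass at most $\eta_\tau(E)$. Let $\Phi_\tau(E)$ be the set of phases of the heavy factors.

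As long as $\eta_\tau(E)<\delta/2$, this set varies continuously in the Hausdorff sense. Indeed, under a small change of $\tau$, each factor breaks into factors of nearby phases with nearly the same total mass. These include a heavy one exactly if the original factor was heavy.

\smallskip
\textit{Step 2: The measures $\mu_\tau(E)$ converge weakly.}
This is clear for $E\in\cN$. For $E\notin\cN$ we use induction on $\lfloor2m_0(E)/\delta\rfloor$.

Suppose first that for all small $\tau$ there is just one heavy factor, of phase $\phi_\tau$. Then $m_0(E)e^{i\pi\phi_\tau}$ tends to $Z_0(E)$. As $\phi_\tau$ is continuous, it converges, and so does $\mu_\tau(E)$.

Otherwise there are arbitrarily small $\tau$ with at least two heavy factors. Every $\sigma_\tau$-factor $B_j$ then satisfies $m_0(B_j)\le m_\tau(E)-\delta<m_0(E)-\delta/2$. By induction the $\mu_t(B_j)$ converge. By (\ref{defect}), the oscillation of $\int\chi\,d\mu_t(E)$ for $t\to0$ is at most $2C_\chi\eta_\tau(E)$, which is arbitrarily small. Since the phases are bounded, $\mu_t(E)$ converges weakly.

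The limit $\mu_0(E)$ has total mass $m_0(E)$, and $Z_0(E)=\int e^{i\pi\phi}\,d\mu_0(E)$. It has finite support, because there are at most $m_1(E)/\delta$ heavy factors. By Lemma \ref{subadd} it depends only on the isomorphism class of $E$ in $\cD/\cN$. Let $\cP_0(\phi)\subset\cD/\cN$ consist of the objects for which $\mu_0$ is supported in $\{\phi\}$.

\smallskip
\textit{Step 3: Vanishing of morphisms.}
Suppose that $\mu_0(E)$ is supported in $(\theta,\infty)$ and $\mu_0(F)$ in $(-\infty,\theta)$. We claim that every $f:E\to F$ in $\cD/\cN$ vanishes. After replacing $E$ by an isomorphic object, we may assume that $f$ is a morphism in $\cD$. For small $\tau$ the objects $E^{(-\infty,\theta]}$ and $F^{(\theta,\infty)}$ have mass less than $\delta$, so they lie in $\cN$. The composition
\[ E^{(\theta,\infty)}\longrightarrow E\stackrel{f}{\longrightarrow}F\longrightarrow F^{(-\infty,\theta]} \]
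is zero, and its outer maps are isomorphisms in $\cD/\cN$. This proves the claim.

\smallskip
\textit{Step 4: Harder--Narasimhan filtrations.}
Let $\mu_0(E)$ have support $\phi_1>\ldots>\phi_k$. Put $I_j=(\phi_j-\epsilon,\phi_j+\epsilon)$, where $\epsilon>0$ is less than a third of each gap. Choose a smooth $\chi$ with $0\le\chi\le1$, with support in $\bigcup I_j$ and with $\chi(\phi_j)=1$. For small $\tau$, cut the $\sigma_\tau$-filtration of $E$ at the midpoints of the gaps, and call the pieces $B_1,\ldots,B_k$.

If $\tau$ is small enough, Step 2 and (\ref{defect}) give $\sum_j\int(1-\chi)\,d\mu_t(B_j)<\delta$ and $\eta_t(B_j)<\delta/2$ for all $t\le\tau$. So $\Phi_t(B_j)\subset\bigcup_lI_l$. For $t=\tau$ this set lies in $I_j$, and by Step 1 it stays there. Hence $\mu_0(B_j)$ is supported in the closure of $I_j$.

By Step 3, a filtration of $E$ in $\cD/\cN$ with this property is unique up to isomorphism. It is therefore independent of $\epsilon$, and $B_j\in\cP_0(\phi_j)$.

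Thus $(Z_0,\cP_0)$ is a stability condition, and by (\ref{defect}) its mass function is $m_0$. Every non-zero object has mass at least $\delta$. So $\cP_0(I)$ has finite length for every interval $I$ of length less than one. \qed

\section{Stable polynomials}

Here we prove Proposition \ref{poly}. Put $\ell_{p+1}=h$, and let $D_j=\ell_j(\partial)$ be the directional derivative given by $\ell_j$. Define $g_0=x_1\cdots x_n$ and $g_j=D_jg_{j-1}$, so that $g_p=(\ell_1\cdots\ell_p)^\vee$. The $g_j$ are homogeneous of degree $n-j$ with positive coefficients, and they are stable by the Gauss--Lucas theorem. Being real, they have no zeros in $(-\HH)^n$ either. Let $f=\Gamma^\vee$. It is close to $g_p$, so it has positive coefficients.

\smallskip
\textit{Step 1: Multiple zeros} (compare \cite{Re}).
Let $y\in\RR^n$ and $e\in\RR_{>0}^n$. The polynomial $t\mapsto g_j(y+te)$ has only real roots. The lowest Taylor term of $g_j$ at $y$ is homogeneous, and it is stable by Hurwitz's theorem. So it does not vanish at $e$, and the order of the root $t=0$ equals $\mult_yg_j$ for every $e$.

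If the derivative of a real-rooted polynomial has a root of order $l\ge2$, then the polynomial itself has a root of order $l+1$ there. Hence $\mult_yg_j\ge2$ implies $\mult_yg_0\ge j+2$. In other words, for $j\le p$,
\begin{equation}\label{zeros} g_j(y)=g_{j+1}(y)=0\quad\Longrightarrow\quad y\text{ has at least $j+2$ zero coordinates.} \end{equation}

\smallskip
\textit{Step 2: A uniform inequality.}
Let $j\le p$ and $k=n-j\ge2$. Consider points $z=x-i\theta\one$ with $x\in\RR^n$ and $\theta\ge0$. Let $s$ be the $(k-1)$-th largest of the numbers $|z_l|$, and let $M$ be the product of the $k-1$ largest. Squarefree monomials of degree $k-1$ are bounded by $M$, and those of degree $k$ by $sM$. We claim that there is an $\epsilon>0$ with
\begin{equation}\label{uniform} |g_j(z)|+s\,|g_{j+1}(z)|\ge\epsilon\,sM\qquad\text{for all such }z. \end{equation}

If not, then by homogeneity there is a sequence with $s=1$ along which the left side divided by $M$ tends to zero. Pass to a subsequence and renumber. Then $z_1,\ldots,z_l$ tend to infinity for some $0\le l\le k-2$, and the other coordinates converge to a point $y$ with at least $k-1-l$ non-zero coordinates. Dividing by $z_1\cdots z_l$, we see that $\partial_1\cdots\partial_lg_j$ and $\partial_1\cdots\partial_lg_{j+1}$ vanish at $y$.

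These are the polynomials $g_j$ and $g_{j+1}$ formed with the remaining $n-l$ variables. All coordinates of $y$ have the same imaginary part, so $y$ is real by stability. By (\ref{zeros}) it has at most $k-2-l$ non-zero coordinates, a contradiction.

\smallskip
\textit{Step 3: The polynomial $f$ is stable.}
Take $j=p-1$. By (\ref{uniform}), if $f$ is close enough to $g_p$, then $f$ and $g_p$ have the same non-zero sign at every real zero of $g_{p-1}$ with at most one zero coordinate.

Fix $e\in\RR_{>0}^n$. For general $x\in\RR^n$, every point of the line $x+te$ has at most one zero coordinate. By Step 1, $g_{p-1}$ has $n-p+1$ simple real zeros on this line. At each of them the differential of $g_{p-1}$ does not vanish on $\RR_{>0}^n$, so $g_p=D_pg_{p-1}$ has the sign of the derivative along $e$. Thus the signs of $f$ at these zeros alternate.

It follows that $f(x+te)$, which has degree $n-p$ and leading coefficient $f(e)>0$, has only real roots. By continuity this holds for all $x$, so $f(x\pm ie)\ne0$. Hence $f$ is stable. Since $P^\vee(x)=f(x-i\one)$, so is $P$.

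\smallskip
\textit{Step 4: Domination.}
Take $j=p$ and $k=n-p$. If $f$ is close enough to $g_p$, then (\ref{uniform}) holds for $f$ and $D_{p+1}f$ with $\epsilon/2$ in place of $\epsilon$. Let $z=x-i\one$ with $x$ real. As $f(x+t\one)$ has only real roots, $|D_{p+1}f(z)|\le k|f(z)|$. All $|z_l|$ are at least one, and in particular $s\ge1$. Therefore
\[ |z_S|\le M\le\frac{2(k+1)}{\epsilon}\,|f(z)|\qquad\text{for }|S|<k. \]

On the region where all $\Ima z_l\le-1$, the function $z_S/f(z)$ is fractional linear in each variable. It has no pole there, even at infinity, since $f$ and its partial derivatives are real and stable. By the maximum principle, applied to one variable at a time, the bound holds on the whole region.

If $Q$ has only terms of degree greater than $p$, then $Q^\vee(x)$ is a linear combination of the products $(x-i\one)_S$ with $|S|<k$. So $Q^\vee/P^\vee$ is bounded on $(-\HH)^n$, which means that $Q/P$ is bounded on $\HH^n$. \qed

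\begin{thebibliography}{99}

\bibitem{BM} A.~Bayer and E.~Macr\`i. The space of stability conditions on the local projective plane. \emph{Duke Math. J.} 160 (2011).

\bibitem{BMS} A.~Bayer, E.~Macr\`i and P.~Stellari. The space of stability conditions on abelian threefolds, and on some Calabi--Yau threefolds. \emph{Invent. Math.} 206 (2016).

\bibitem{BMT} A.~Bayer, E.~Macr\`i and Y.~Toda. Bridgeland stability conditions on threefolds I: Bogomolov--Gieseker type inequalities. \emph{J. Algebraic Geom.} 23 (2014).

\bibitem{BO} A.~Bondal and D.~Orlov. Reconstruction of a variety from the derived category and groups of autoequivalences. \emph{Compositio Math.} 125 (2001).

\bibitem{Br} T.~Bridgeland. Stability conditions on triangulated categories. \emph{Ann. of Math.} 166 (2007).

\bibitem{BrK3} T.~Bridgeland. Stability conditions on K3 surfaces. \emph{Duke Math. J.} 141 (2008).

\bibitem{BPPW} N.~Broomhead, D.~Pauksztello, D.~Ploog and J.~Woolf. Partial compactification of stability manifolds by massless semistable objects. arXiv:2208.03173.

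\bibitem{CP} J.~Calabrese and R.~Pirisi. Gabriel's theorem and birational geometry. arXiv:1804.04078.

\bibitem{Ch} Y.~Cheng. A remark on the full support property. arXiv:2608.14540.

\bibitem{FLZ} L.~Fu, C.~Li and X.~Zhao. Stability manifolds of varieties with finite Albanese morphisms. \emph{Trans. Amer. Math. Soc.} 375 (2022).

\bibitem{HJR} D.~Halpern-Leistner, J.~Jiang and A.-A.~Robotis. Quasi-convergence of stability conditions. arXiv:2401.00600.

\bibitem{Ik} A.~Ikeda. Mass growth of objects and categorical entropy. \emph{Nagoya Math. J.} 244 (2021).

\bibitem{KV} A.~Kresch and A.~Vistoli. On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map. \emph{Bull. London Math. Soc.} 36 (2004).

\bibitem{Li} C.~Li. A remark on stability conditions on smooth projective varieties. arXiv:2601.22994.

\bibitem{LLL} C.~Li, Zhiyu Liu, Ziqi Liu, E.~Macr\`i, A.~Perry, P.~Stellari and X.~Zhao. Stability conditions and moduli spaces on projective families. arXiv:2607.28411.

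\bibitem{LMPSZ} C.~Li, E.~Macr\`i, A.~Perry, P.~Stellari and X.~Zhao. Stability conditions on products of curves and Hilbert schemes of surfaces. Preprint, 2025.

\bibitem{LS} E.~Lieb and A.~Sokal. A general Lee--Yang theorem for one-component and multicomponent ferromagnets. \emph{Comm. Math. Phys.} 80 (1981).

\bibitem{Liu} Y.~Liu. Stability conditions on product varieties. \emph{J. Reine Angew. Math.} 770 (2021).

\bibitem{MP} S.~Meinhardt and H.~Partsch. Quotient categories, stability conditions, and birational geometry. arXiv:0805.0492.

\bibitem{OY} G.~Ouchi and T.~Yoshida. Disconnectedness of stability manifolds and their geometric loci, and separation of braid orbits of semiorthogonal decompositions. arXiv:2610.41344.

\bibitem{Po} A.~Polishchuk. Constant families of t-structures on derived categories of coherent sheaves. \emph{Mosc. Math. J.} 7 (2007).

\bibitem{Re} J.~Renegar. Hyperbolic programs, and their derivative relaxations. \emph{Found. Comput. Math.} 6 (2006).

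\bibitem{Xu} C.~Xu. Bridgeland stability and Gieseker stability I: Limit stability. arXiv:2610.37032.

\end{thebibliography}

\end{document}
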